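\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
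\newcommand{\dz}{\,\mathrm{d}^{\circ}\mathbf{z}}
\newcommand{\rmax}{r_{\max}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fin}{Fin}

\begin{document}

\title[Martingales and FCLTs for spatial birth-death processes]
{A Martingale Proof of the Functional Central Limit Theorems for
Local Statistics of Spatial Birth-Death Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functional central limit theorems of Onaran,
Bobrowski and Adler for local statistics of a Poisson process under birth-death
dynamics, in the thermodynamic regime. Multiplied by $e^{jt}$, the $j$th term in
the chaos expansion of the statistic is a martingale. Doob's inequality then
replaces the tightness computations, and each term contributes one
Ornstein-Uhlenbeck process to the limit. One clause of the original statement,
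that every weight in the limit for component-type counts is positive, turns out
to have exceptions. We give a counterexample, and prove the clause outside an
exceptional set of parameters.
\end{abstract}

\subjclass[2020]{Primary 60G55, 60F17; secondary 60D05, 05C80}
\keywords{Spatial birth-death process, functional central limit theorem,
chaos expansion, martingale, Ornstein-Uhlenbeck process}

\maketitle

\section{Introduction}

In the simplest spatial birth-death process, particles arrive in $\Rd$ at a
constant rate and disappear after independent exponential lifetimes
\cite{Preston}. In equilibrium the living particles form a Poisson process.

Joining nearby particles by edges gives a random geometric graph. At a fixed
time, its subgraph and component counts are known to be asymptotically normal
\cite{Penrose}. Onaran, Bobrowski and Adler \cite{OBA} described how these and
other local statistics fluctuate in time, in the \emph{thermodynamic regime},
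where a typical particle has a bounded expected number of neighbours. The limit
is a weighted sum of independent Ornstein-Uhlenbeck (OU) processes. The sum is
finite for statistics such as subgraph counts, and infinite for statistics with
a vacancy condition, such as component counts.

In this paper we prove both limit theorems of \cite{OBA}, under the same
assumptions, by a single short argument. It also gives a formula for the
weights, and this leads to a correction. The second theorem of \cite{OBA}
asserts that \emph{all} the weights of the infinite sum are positive. This is
false in general, since the first weight can vanish for component counts with
uniformly distributed points. We prove that all but finitely many weights are
always positive, and that all of them are positive except possibly for a
finitely-valued density and a discrete set of parameters. Everything else in the
two theorems is proved as originally stated.

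The method is to split the statistic into its Wiener-It\^o chaos components
before passing to the limit. The $j$th component is an eigenfunction of the
dynamics with eigenvalue $-j$, so it becomes a martingale when multiplied by
$e^{jt}$. Its normalized variance is at most $K^j/j!$, which is small enough to
absorb this factor. Two applications of Doob's inequality therefore reduce the
problem to the finite dimensional distributions of the components, and these
follow from Lyapunov's theorem for independent summands. For comparison,
\cite{OBA} treats the two theorems separately. It uses the Malliavin-Stein bounds
of \cite{LSY}, expands mixed fourth moments of increments over the intersection
patterns of four sets, and applies Fernique's criterion for continuity. None of
these steps is needed here.

The ingredients are not new. The closest precedent that we know for the strategy
is Janson's derivation of functional limit theorems for random graph statistics
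from a decomposition into orthogonal martingales \cite{Janson}. That convergence
of finite dimensional distributions can suffice for martingales is due to Loynes
\cite{Loynes} and Aldous \cite{Aldous}; we prove the easy case that we need. The
explicit chaos expansion is that of Last and Penrose \cite{LP11}, and the
eigenfunction property is Mehler's formula \cite{Surgailis,LPS}. Proving a
central limit theorem one chaos at a time is familiar from \cite{BM}, and chaos
expansions were applied to Poisson $U$-statistics in \cite{RS,LPST}.

Related dynamic models have been studied by other means. Clique counts in dynamic
Erd\H{o}s-R\'enyi graphs are treated in \cite{TYA}. Finite dimensional limits for
particles that also move are obtained in \cite{OBA2}, using normal approximation
for $U$-statistics. For subgraph counts in a dynamic random connection model,
\cite{HKMO} proves tightness by the method of cumulants.

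Section~\ref{sec2} states the results and Section~\ref{sec3} collects the tools.
Section~\ref{sec4} proves the convergence of both statistics and deduces
Theorem~\ref{OU}. Section~\ref{sec5} examines the weights in Theorem~\ref{OU2}.
All references to \cite{OBA} are to its arXiv version.

\section{Main Results}\label{sec2}

We use the setting of \cite{OBA}. Let $\bbQ$ be a probability measure on $\Rd$
whose density $q$ is bounded and almost everywhere continuous, and put
$\mu_n=n\bbQ$. Let $\eta_n(t)$, $t\ge0$, be the c\`adl\`ag Markov process on the
space $\fin(\Rd)$ of finite subsets of $\Rd$ with generator
\[
Lh(\eta)=\int\big[h(\eta\cup\{x\})-h(\eta)\big]\mu_n(\mathrm{d}x)
+\sum_{y\in\eta}\big[h(\eta\setminus\{y\})-h(\eta)\big].
\]
We start it from its stationary law, the Poisson process with intensity $\mu_n$.
Its restrictions to disjoint Borel sets are independent processes. Given the
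history up to time $s\le t$, the set $\eta_n(t)$ is obtained by keeping each
point of $\eta_n(s)$ independently with probability $p=e^{-(t-s)}$, and adding an
independent Poisson process with intensity $(1-p)\mu_n$.

Fix $k\ge1$. For $r>0$ let $\xi_{k,r}:\fin(\Rd)\to[0,\infty)$ be measurable and
zero on sets that do not have exactly $k$ points. We identify a tuple with the
set of its entries, and regard $(\Rd)^0$ as a single point of unit mass.

\begin{assume}[Invariance]\label{inv}
$\xi_{k,r}(\alpha\mcS+x)=\xi_{k,r/\alpha}(\mcS)$ for all $\mcS$, $x\in\Rd$ and
$\alpha,r>0$.
\end{assume}

\begin{assume}[Localization]\label{loc}
For some $\rmax>0$, $\xi_{k,1}(\mcS)=0$ whenever $\diam\mcS>\rmax$.
\end{assume}

\begin{assume}[Boundedness]\label{bdd}
$\xi_{k,1}$ is bounded.
\end{assume}

\begin{assume}[Feasibility]\label{feas}
$\xi_{k,1}(0,\bu)>0$ for all $\bu$ in some nonempty open subset of $(\Rd)^{k-1}$.
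\end{assume}

The second statistic also involves sets $N_r(\mcS)\subset\Rd$, with
$\ind\{x\in N_r(\mcS)\}$ measurable in $(x,\mcS)$.

\begin{assume}[Affine invariance]\label{aff}
$N_{\alpha r}(\alpha\mcS+x)=\alpha N_r(\mcS)+x$ for all $\mcS$, $x\in\Rd$ and
$\alpha,r>0$.
\end{assume}

\begin{assume}[Localization]\label{loc2}
For some $\beta_k>0$, $\diam N_r(\mcS)\le\beta_k\max(r,\diam\mcS)$ whenever
$|\mcS|=k$.
\end{assume}

\begin{assume}[Joint feasibility]\label{joint}
$\xi_{k,1}(0,\bu)\vol N_1(0,\bu)>0$ for all $\bu$ in some nonempty open subset of
$(\Rd)^{k-1}$.
\end{assume}

We use Assumption~\ref{loc2} only through its consequence
\begin{equation}\label{V}
\vol N_1(\mcS)\le V:=\big(\beta_k\max(1,\rmax)\big)^d
\qquad\text{whenever }\xi_{k,1}(\mcS)>0.
\end{equation}

With $r=r_n$, the two statistics are
\[
f_n(t)=\sum_{\mcS\subset\eta_n(t)}\xi_{k,r}(\mcS),\qquad
F_n(t)=\sum_{\mcS\subset\eta_n(t)}\xi_{k,r}(\mcS)\,
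\ind\{(\eta_n(t)\setminus\mcS)\cap N_r(\mcS)=\varnothing\}.
\]
Let $\bar f_n$ and $\bar F_n$ be their versions with mean zero and variance one.
Let $\mcU_1,\mcU_2,\dots$ be independent, centred, stationary OU processes with
$\ex[\mcU_j(s)\mcU_j(t)]=e^{-j|t-s|}$, and for $\bc\in\ell^2$ put
$\mcU_{\bc}=\sum_jc_j\mcU_j$. We write $\|\bc\|$ for the $\ell^2$ norm and
$\Rightarrow$ for weak convergence in the Skorokhod space $D[0,\infty)$.

\begin{theorem}\label{OU}
Let $nr^d\to\gamma\in(0,\infty)$ and let Assumptions \ref{inv}--\ref{feas} hold.
Then $\bar f_n\Rightarrow\mcU_{\bc}$, where $\bc$ depends only on
$\bbQ,k,\xi_{k,1},\gamma$, and satisfies $\|\bc\|=1$, $c_j>0$ for $j\le k$, and
$c_j=0$ for $j>k$.
\end{theorem}

\begin{theorem}\label{OU2}
Let $nr^d\to\gamma\in(0,\infty)$ and let Assumptions \ref{inv}--\ref{joint} hold.
Then $\bar F_n\Rightarrow\mcU_{\bar\bc}$, where $\bar\bc$ is non-negative, depends
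only on $\bbQ,k,\xi_{k,1},N_1,\gamma$, and satisfies $\|\bar\bc\|=1$. The limit
has almost surely continuous paths. Moreover:
\begin{enumerate}
\item[(a)] $\bar c_j>0$ for every $j\ge k(1+\gamma\|q\|_\infty V)$.
\item[(b)] $\bar c_j>0$ for every $j\ge1$, unless both of the following hold:
outside a null set $q$ takes only finitely many values, and $\gamma$ lies in a
certain set, determined by $q,\xi_{k,1},N_1$, that has finitely many points in
each bounded interval.
\end{enumerate}
\end{theorem}

In particular, all the weights are positive for every $\gamma$ if $q$ is
continuous on $\Rd$. Theorem~2.9 of \cite{OBA} states (b) without the exception.
The following example, which is one of the applications given there, shows that
an exception is necessary.

\begin{example}[Geometric graphs]\label{graphs}
Let $\xi_{k,r}(\mcS)=\ind\{|\mcS|=k,\ \diam\mcS\le r\}$, and let $N_r(\mcS)$ be
the union of the balls of radius $r$ centred at the points of $\mcS$. All the
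assumptions hold. In the geometric graph on $\eta_n(t)$ with radius $r$, the
number of $k$-cliques is $f_n(t)$, and the number of components that are
$k$-cliques is $F_n(t)$.
\end{example}

\begin{proposition}\label{counter}
In Example~\ref{graphs}, let $\bbQ$ be uniform on $[0,1]^d$. For every $k$ and $d$
there is a $\gamma\in(0,\infty)$ for which $\bar c_1=0$. For this $\gamma$, the
limit of $\bar F_n$ cannot be written as $\mcU_{\bc}$ with all $c_j>0$.
\end{proposition}

\section{Preliminaries}\label{sec3}

\subsection{A Functional CLT}

The only fact about weak convergence that we need is the usual approximation
theorem. It takes the following form in $D[0,\infty)$, because two paths that are
uniformly close on a long interval are close in the Skorokhod metric.

\begin{theorem}[{\cite[Theorem 3.2]{Billingsley}}]\label{approx}
Let $Z_n$ and $Z_n^\ell$, for $1\le n\le\infty$ and $\ell\ge1$, be c\`adl\`ag
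processes with $Z_n^\ell\Rightarrow Z_\infty^\ell$ as $n\to\infty$, for each
$\ell$. Suppose that for all $T,\varepsilon>0$ the probabilities
$p_{n,\ell}=\pr[\sup_{t\le T}|Z_n(t)-Z_n^\ell(t)|>\varepsilon]$ satisfy
$\lim_\ell\limsup_np_{n,\ell}=\lim_\ell p_{\infty,\ell}=0$. Then
$Z_n\Rightarrow Z_\infty$.
\end{theorem}

The next lemma takes the place of all tightness and continuity estimates.

\begin{lemma}\label{fclt}
For each $n$, let $X_{n,1},X_{n,2},\dots$ be c\`adl\`ag processes on a common
probability space. Suppose that, for some constants $K$ and $\sigma_j\ge0$,
\begin{enumerate}
\item[(i)] each $M_{n,j}(t):=e^{jt}X_{n,j}(t)$ is a martingale;
\item[(ii)] $\ex[X_{n,j}(t)^2]\le K^j/j!$ for all $n,j,t$;
\item[(iii)] the finite dimensional distributions of $(X_{n,j}(t))_{j,t}$ converge
to those of $(\sigma_j\mcU_j(t))_{j,t}$.
\end{enumerate}
Then the series $\sum_jX_{n,j}$ and $\mcU_{\bsig}=\sum_j\sigma_j\mcU_j$ almost
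surely converge locally uniformly, $\mcU_{\bsig}$ is continuous, and
$\sum_jX_{n,j}\Rightarrow\mcU_{\bsig}$.
\end{lemma}

\begin{proof}
Put $X_{\infty,j}=\sigma_j\mcU_j$. We may write
$\mcU_j(t)=e^{-jt}W_j(e^{2jt})$ with $W_j$ a Brownian motion, so (i) holds for
$n=\infty$. So does (ii), by Fatou's lemma. Doob's $L^2$ inequality gives
\[
\ex\sup_{t\le T}|X_{n,j}(t)|\le2\big(\ex[M_{n,j}(T)^2]\big)^{1/2}
\le2e^{jT}\sqrt{K^j/j!}\,,\qquad 1\le n\le\infty,
\]
and the right side is summable in $j$. This proves the locally uniform
convergence, and with it the continuity of $\mcU_{\bsig}$. By
Theorem~\ref{approx}, it also leaves us only to prove that
$Z_n:=\sum_{j\le J}X_{n,j}\Rightarrow Z_\infty$ for each fixed $J$.

Let $Z_n^\ell(t)=\sum_{j\le J}e^{-jt}M_{n,j}(\lfloor\ell t\rfloor/\ell)$. This
path is a continuous function of the sequence $(M_{n,j}(i/\ell))_{j\le J,\,i\ge0}$
in the product topology, so $Z_n^\ell\Rightarrow Z_\infty^\ell$ by (iii). Fix
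$j\le J$ and a grid point $s=i/\ell\le T$, and put $s'=s+1/\ell$. Since
$(|M_{n,j}(t)-M_{n,j}(s)|-\varepsilon)^+$ is a submartingale in $t\ge s$, Doob's
maximal inequality gives
\[
\pr\Big[\sup_{s\le t\le s'}|M_{n,j}(t)-M_{n,j}(s)|>2\varepsilon\Big]
\le\varepsilon^{-1}\,\ex\big(|M_{n,j}(s')-M_{n,j}(s)|-\varepsilon\big)^+ .
\]
By (iii) and the uniform integrability supplied by (ii), the right side converges
to its value at $n=\infty$. There the increment is centred Gaussian with variance
$\sigma_j^2(e^{2js'}-e^{2js})=O(1/\ell)$. As
$(|u|-\varepsilon)^+\le u^4/\varepsilon^3$, that value is $O(\ell^{-2})$,
uniformly in $s\le T$. Summing over $j\le J$ and the at most $\ell T+1$ grid
points,
\[
\limsup_{n\to\infty}\pr\Big[\sup_{t\le T}|Z_n(t)-Z_n^\ell(t)|>2J\varepsilon\Big]
=O(1/\ell),
\]
and the same bound holds at $n=\infty$. Theorem~\ref{approx} completes the proof.
\end{proof}

\subsection{Multiple Poisson Integrals}

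Let $\mcP$ be a Poisson process on $\Rd$ with finite, non-atomic intensity measure
$\mu$. Mecke's formula \cite[Theorem 4.4]{LP17} says that, for measurable $h\ge0$,
\begin{equation}\label{mecke}
\ex\sum_{\mathcal Y\subset\mcP,\ |\mathcal Y|=a}h(\mathcal Y,\mcP\setminus\mathcal Y)
=\frac1{a!}\int\ex[h(\by,\mcP)]\,\mu^a(\mathrm{d}\by).
\end{equation}
For bounded, measurable, symmetric $g:(\Rd)^j\to\mathbb R$ and $\eta\in\fin(\Rd)$,
define
\begin{equation}\label{defI}
I_j(g;\eta)=\sum_{a=0}^j(-1)^{j-a}\binom ja\Psi_a(\eta),\qquad
\Psi_a(\eta)=\sum_{\substack{x_1,\dots,x_a\in\eta\\ \text{distinct}}}
\int g(x_1,\dots,x_a,\by)\,\mu^{j-a}(\mathrm{d}\by).
\end{equation}
We write $[j]=\{1,\dots,j\}$, and $\bx_B=(x_i)_{i\in B}$ for $B\subset[j]$.

\begin{theorem}[{\cite[Theorem 1.3]{LP11}, \cite[Chapters 12 and 18]{LP17}}]
\label{chaos}
For $i,j\ge1$ the variables $I_j(g;\mcP)$ are centred, and
\begin{equation}\label{iso}
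\ex[I_i(g;\mcP)I_j(h;\mcP)]=\ind\{i=j\}\,j!\int gh\der\mu^j .
\end{equation}
Let $\ex[H(\mcP)^2]<\infty$, and define
\begin{equation}\label{kernel}
h_j(\bx)=\sum_{B\subset[j]}(-1)^{j-|B|}\,\ex[H(\mcP\cup\bx_B)]
\end{equation}
for distinct $x_1,\dots,x_j$, and $h_j(\bx)=0$ otherwise. If each $h_j$ is
bounded, then $H(\mcP)=\ex[H(\mcP)]+\sum_{j\ge1}I_j(h_j;\mcP)/j!$ in $L^2$.
\end{theorem}

From now on $I_j$ is formed with $\mu=\mu_n$. The next lemma is Mehler's formula.

\begin{lemma}\label{mehler}
The process $e^{jt}I_j(g;\eta_n(t))$ is a martingale in the natural filtration
$(\mathcal F_t)$ of $\eta_n$.
\end{lemma}

\begin{proof}
Let $s\le t$ and $p=e^{-(t-s)}$. Sort the $a$-tuples in $\Psi_a(\eta_n(t))$ by the
number $i$ of their points that have survived from time $s$, and apply
\eqref{mecke} to the newborn points. This gives
\[
\ex[\Psi_a(\eta_n(t))\mid\mathcal F_s]
=\sum_{i=0}^a\binom aip^i(1-p)^{a-i}\,\Psi_i(\eta_n(s)).
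\]
If we represent $\Psi_a$ by the monomial $u^a$, then $I_j$ is $(u-1)^j$ and the
conditional expectation is the substitution $u\mapsto pu+1-p$. This substitution
multiplies $(u-1)^j$ by $p^j$.
\end{proof}

\section{Proof of Theorem \ref{OU}}\label{sec4}

Until the last step we work with $F_n$, under Assumptions \ref{inv}--\ref{bdd},
\ref{aff} and \ref{loc2}. This includes $f_n$, which is the case
$N_r\equiv\varnothing$. We compute the chaos components of $F_n$, check that they
satisfy the hypotheses of Lemma~\ref{fclt}, and then read off the weights.

Write $\xi=\xi_{k,1}$, $N=N_1$ and $b=\|q\|_\infty\sup_nnr^d$. Let $\nu$ be the
image of the measure $\xi(0,\bu)\der\bu$ on $(\Rd)^{k-1}$ under the map
$\bu\mapsto\vol N(0,\bu)$. By Assumptions \ref{loc} and \ref{bdd} and by
\eqref{V}, it is a finite measure on $[0,V]$. Integration with the first point
fixed at the origin is denoted by
$\mathrm{d}^\circ\bz=\delta_0(\mathrm{d}z_1)\der z_2\cdots\mathrm{d}z_j$.

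\subsection{Moments and the Limiting Covariance Function}

Write $F_n(t)=H_r(\eta_n(t))$. Since $0\le H_r(\eta)\le\|\xi\|_\infty|\eta|^k$,
this variable is square integrable. Let $g_{n,j}$ be its kernels \eqref{kernel}.

To describe them, let $A$ range over the subsets of $[j]$ with $|A|\le k$. For
$\bz\in(\Rd)^j$ and $\by\in(\Rd)^{k-|A|}$ put
\[
\mcS=(\bz_A,\by),\qquad
\phi_A(\bz,\by)=\frac{\xi(\mcS)}{(k-|A|)!}\prod_{i\in[j]\setminus A}\ind\{z_i\in N(\mcS)\}.
\]
For a measurable intensity $\rho:\Rd\to[0,b]$, possibly constant, put
\begin{equation}\label{grho}
g_j^\rho(\bz)=\sum_A(-1)^{j-|A|}\int\phi_A(\bz,\by)\,
e^{-\int_{N(\mcS)}\rho}\prod_l\rho(y_l)\der\by .
\end{equation}
Whatever $\rho$ is, $|g_j^\rho|$ is at most
$G_j(\bz):=\sum_Ab^{k-|A|}\int\phi_A(\bz,\by)\der\by$.

\begin{lemma}\label{kernels}
Let $x\in\Rd$ and $\rho_{n,x}(y)=nr^dq(x+ry)$. For distinct $z_1,\dots,z_j$,
\[
g_{n,j}(x+rz_1,\dots,x+rz_j)=g_j^{\rho_{n,x}}(\bz).
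\]
Furthermore, there is a constant $K$ such that $G_j\le K^j$ and
$\int G_j\dz\le K^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By Assumptions \ref{inv} and \ref{aff}, $H_r(x+r\eta)=H_1(\eta)$. Also,
$\mcP=(\eta_n(0)-x)/r$ is Poisson with intensity $\rho=\rho_{n,x}$. So the left
side equals $\sum_B(-1)^{j-|B|}\ex[H_1(\mcP\cup\bz_B)]$. Sort the $k$-subsets of
$\mcP\cup\bz_B$ by their intersection $\bz_A$ with $\bz_B$, and apply
\eqref{mecke}:
\[
\ex[H_1(\mcP\cup\bz_B)]=\sum_{A\subset B}\int\frac{\xi(\mcS)}{(k-|A|)!}\,
e^{-\int_{N(\mcS)}\rho}\prod_{i\in B\setminus A}\big(1-\ind\{z_i\in N(\mcS)\}\big)
\prod_l\rho(y_l)\der\by .
\]
For fixed $A$, the sum over $B\supset A$ of $(-1)^{j-|B|}$ times the product over
$B\setminus A$ is $\prod_{i\in[j]\setminus A}(-\ind\{z_i\in N(\mcS)\})$. This
gives \eqref{grho}.

Next, for $\lambda\ge0$,
\begin{equation}\label{pin}
\iint\phi_A(\bz,\by)\,e^{-\lambda\vol N(\mcS)}\der\by\dz
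=\frac1{(k-|A|)!}\int v^{j-|A|}e^{-\lambda v}\,\nu(\mathrm{d}v).
\end{equation}
Indeed, the integrand is unchanged when all the points $z_i,y_l$ are translated
together. The integral therefore does not depend on which one of them is fixed at
the origin. Fix a point of $\mcS$ there, and integrate out the $z_i$ with
$i\notin A$, each of which contributes a factor $\vol N(\mcS)$.

There are at most $2^j$ sets $A$, so \eqref{pin} with $\lambda=0$ gives the bound
on $\int G_j\dz$. For the bound on $G_j$, it suffices to bound
$\int\phi_A(\bz,\by)\der\by$ uniformly in $j$, $A$ and $\bz$. If $A$ contains an
index $i$, then the integrand is bounded, and vanishes unless every $y_l$ is
within $\rmax$ of $z_i$. If $A=\varnothing$, drop all the indicators except the
first and translate $z_1$ to the origin. Then \eqref{pin} with $j=1$ gives the
bound $\int v\,\nu(\mathrm{d}v)$.
\end{proof}

In particular $|g_{n,j}|\le K^j$, and we can define
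\[
X_{n,j}(t)=\frac{I_j(g_{n,j};\eta_n(t))}{j!\,\sqrt n},\qquad
\sigma_{n,j}^2=\ex[X_{n,j}(t)^2].
\]

\begin{lemma}\label{cov}
We have $\ex[X_{n,i}(s)X_{n,j}(t)]=\ind\{i=j\}\,\sigma_{n,j}^2e^{-j|t-s|}$ and
$\sigma_{n,j}^2\le b^{j-1}K^{2j}/j!$. As $n\to\infty$,
\begin{equation}\label{sigma}
\sigma_{n,j}^2\to\sigma_j^2:=\frac1{j!}\iint(\gamma q(x))^{j-1}\,
g_j^{\gamma q(x)}(\bz)^2\dz\;\bbQ(\mathrm{d}x).
\end{equation}
\end{lemma}

\begin{proof}
The covariance formula follows from Lemma~\ref{mehler} and \eqref{iso}. In
$\sigma_{n,j}^2=(n\,j!)^{-1}\int g_{n,j}^2\der\mu_n^j$, substitute $x_1=x$ and
$x_i=x+rz_i$ for $i\ge2$. By Lemma~\ref{kernels},
\begin{equation}\label{sigman}
\sigma_{n,j}^2=\frac1{j!}\iint g_j^{\rho_{n,x}}(\bz)^2
\prod_{i=2}^j\rho_{n,x}(z_i)\dz\;\bbQ(\mathrm{d}x).
\end{equation}
The integrand is at most $b^{j-1}G_j^2$, and $\int G_j^2\dz\le K^{2j}$. This gives
the bound. If $q$ is continuous at $x$, then $\rho_{n,x}\to\gamma q(x)$ pointwise
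and boundedly. Dominated convergence, applied in turn to the integral over
$N(\mcS)$, to \eqref{grho} and to \eqref{sigman}, gives \eqref{sigma}.
\end{proof}

\subsection{Finite Dimensional Distributions}

\begin{lemma}\label{fidi}
The finite dimensional distributions of $(X_{n,j}(t))_{j,t}$ converge to those of
$(\sigma_j\mcU_j(t))_{j,t}$.
\end{lemma}

\begin{proof}
Tile $\Rd$ by a grid of half-open cubes of side $r\log n$, and let $C$ range over
the finitely many cubes that meet $[-n,n]^d$. Put
\[
Y_{C,j}(t)=\frac{I_j(g_{n,j}\ind_{C^j};\eta_n(t))}{j!\,\sqrt n},\qquad
X'_{n,j}=\sum_CY_{C,j}.
\]
The family $(Y_{C,j}(t))_{j,t}$ is centred and depends only on the particles in
$C$, so different cubes give independent families.

We first show that $X'_{n,j}(t)$ approximates $X_{n,j}(t)$. Let $\pi_n(\bz)$ be
the $\bbQ$-measure of the set of $x$ for which $x,x+rz_2,\dots,x+rz_j$ do not all
lie in one of our cubes. As in \eqref{sigman},
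\begin{equation}\label{err}
\ex\big[(X_{n,j}(t)-X'_{n,j}(t))^2\big]\le b^{j-1}\int G_j(\bz)^2\,\pi_n(\bz)\dz .
\end{equation}
For $n\ge R$, a point $x\in[-R,R]^d$ belongs to that set only if it is within
$r\max_i|z_i|$ of the boundary of its cube. Such points fill a fraction
$O(1/\log n)$ of each cube, the cubes shrink, and $q$ is bounded. Hence
$\limsup_n\pi_n(\bz)\le1-\bbQ([-R,R]^d)$ for every $R$. So $\pi_n(\bz)\to0$, and
\eqref{err} tends to zero by dominated convergence.

Next, \eqref{defI} gives
$|Y_{C,j}(t)|\le K^jn^{-1/2}\big(|\eta_n(t)\cap C|+\mu_n(C)\big)^j$. If $P$ is a
Poisson variable with mean $u$, then $\ex[(P+u)^{4j}]$ is a polynomial in $u$ of
degree $4j$ with no constant term. Since $\mu_n(C)\le b(\log n)^d$ and
$\sum_C\mu_n(C)\le n$, it follows that
\[
\sum_C\ex[Y_{C,j}(t)^4]=O\big(n^{-1}(\log n)^{d(4j-1)}\big)\to0 .
\]

A fixed linear combination $\sum_i\omega_iX'_{n,j_i}(t_i)$ is therefore a sum,
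over $C$, of independent centred variables whose fourth moments have a vanishing
sum. By \eqref{err} and Lemma~\ref{cov}, its variance converges to that of
$\sum_i\omega_i\sigma_{j_i}\mcU_{j_i}(t_i)$. It converges in distribution to this
Gaussian variable, by Lyapunov's theorem if the limiting variance is positive,
and trivially otherwise. The lemma follows from \eqref{err} and the
Cram\'er-Wold device.
\end{proof}

\subsection{Convergence of the Process}

\begin{lemma}\label{conv}
If some $\sigma_j$ is positive, then $\bar F_n\Rightarrow\mcU_{\bsig/\|\bsig\|}$,
and the limit is almost surely continuous.
\end{lemma}

\begin{proof}
Lemmas \ref{mehler}, \ref{cov} and \ref{fidi} give hypotheses (i), (ii) and (iii)
of Lemma~\ref{fclt}. So $\sum_jX_{n,j}$ is c\`adl\`ag and converges weakly to the
continuous process $\mcU_{\bsig}$. By Theorem~\ref{chaos},
\[
\sum_jX_{n,j}(t)=\frac{F_n(t)-\ex[F_n(t)]}{\sqrt n}
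\]
almost surely for each $t$, and hence for all $t$ at once, as both sides are
right-continuous. Finally,
$\var[F_n(t)]/n=\sum_j\sigma_{n,j}^2\to\|\bsig\|^2>0$ by Lemma~\ref{cov} and
dominated convergence.
\end{proof}

\subsection{The Weights}

To decide which $\sigma_j$ are positive, we use the entire function
\[
m(\lambda)=\frac{\lambda^k}{k!}\int e^{-\lambda v}\,\nu(\mathrm{d}v).
\]
It is the mean of the statistic per unit volume when $r=1$ and the points have
constant intensity $\lambda$.

\begin{lemma}\label{deriv}
If $\bbQ\{x:m^{(j)}(\gamma q(x))\ne0\}>0$, then $\sigma_j>0$. Moreover,
$\sigma_1^2=\int m'(\gamma q(x))^2\,\bbQ(\mathrm{d}x)$.
\end{lemma}

\begin{proof}
For a constant intensity $\lambda$, \eqref{grho}, \eqref{pin} and the Leibniz rule
give
\begin{equation}\label{leibniz}
\int g_j^\lambda\dz=\int\sum_{a=0}^{\min(j,k)}\binom ja
\frac{\lambda^{k-a}}{(k-a)!}(-v)^{j-a}e^{-\lambda v}\,\nu(\mathrm{d}v)
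=m^{(j)}(\lambda).
\end{equation}
So $m^{(j)}(\lambda)\ne0$ implies $\int(g_j^\lambda)^2\dz>0$, and
$g_1^\lambda(0)=m'(\lambda)$. Both claims now follow from \eqref{sigma}, since
$q>0$ holds $\bbQ$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OU}]
Take $N_r\equiv\varnothing$. Then $m(\lambda)$ is a multiple of $\lambda^k$, and a
positive one by Assumption~\ref{feas}. So $\sigma_j>0$ for $j\le k$, by
Lemma~\ref{deriv}. If $j>k$, then every $A$ omits an index of $[j]$, so every
$\phi_A$ vanishes and $\sigma_j=0$. Apply Lemma~\ref{conv}.
\end{proof}

\section{Proof of Theorem \ref{OU2}}\label{sec5}

In view of Lemmas \ref{conv} and \ref{deriv}, it remains only to locate the zeros
of the derivatives of $m$. Assumption~\ref{joint} gives $\nu((0,V])>0$.

\subsection{Positivity of the Weights}

\begin{lemma}\label{zeros}
If $0<k\lambda V<|j-k|+1$, then $m^{(j)}(\lambda)\ne0$.
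\end{lemma}

\begin{proof}
Let $0<v\le V$. The terms of the sum in \eqref{leibniz} alternate in sign. For
$1\le a\le\min(j,k)$, the modulus of term $a-1$ divided by that of term $a$ is
\[
\frac{a\lambda v}{(j-a+1)(k-a+1)}\le\frac{k\lambda V}{|j-k|+1}<1 .
\]
So the sum is nonzero and has the sign $(-1)^{j-\min(j,k)}$ of its last term. At
$v=0$ it has the same sign or vanishes, by continuity. Integrating against $\nu$
proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OU2}]
If $j\ge k(1+\gamma\|q\|_\infty V)$, then Lemma~\ref{zeros} applies to
$\lambda=\gamma q(x)$ for $\bbQ$-almost every $x$, so $\sigma_j>0$ by
Lemma~\ref{deriv}. Lemma~\ref{conv} now gives the convergence and the continuity,
with $\bar\bc=\bsig/\|\bsig\|$, and (a) is proved.

For (b), let $\mathcal Z$ be the set of $\lambda>0$ at which some $m^{(j)}$,
$j\ge1$, vanishes. By Lemma~\ref{zeros}, only finitely many of the $m^{(j)}$ have
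a zero in a given interval $(0,\Lambda]$. Each $m^{(j)}$ is entire and, by the
same lemma, not identically zero. Hence $\mathcal Z\cap(0,\Lambda]$ is finite.

If some $\sigma_j$ vanishes, then $\gamma q(x)\in\mathcal Z$ for $\bbQ$-almost
every $x$, by Lemma~\ref{deriv}. Since $q$ is bounded, it then takes finitely many
values outside a null set. If $q_0$ is the largest value that it takes on a set of
positive measure, then $\gamma\in q_0^{-1}\mathcal Z$. This set has the property
stated in (b).
\end{proof}

\subsection{A Vanishing Weight}

\begin{proof}[Proof of Proposition \ref{counter}]
Here $N(\mcS)$ contains a unit ball, so the support of $\nu$ is bounded away from
$0$. Thus $m$ is positive on $(0,\infty)$ and tends to zero at both ends. Let
$\gamma$ be a point where it is maximal. By Lemma~\ref{deriv},
$\sigma_1^2=m'(\gamma)^2=0$. The covariance $\sum_jc_j^2e^{-jt}$ of $\mcU_{\bc}$
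is a power series in $e^{-t}$, so it determines every $c_j^2$. Hence no sequence
with $c_1>0$ represents the same limit.
\end{proof}

\begin{remark}
The discrepancy with \cite{OBA} arises in the covariance computation in the proof
of Lemma~5.1 there. The vacancy condition for one $k$-tuple is imposed on the
background Poisson process, but not on the points of the other $k$-tuple.

The effect can be checked without chaos expansions by counting isolated points
($k=1$), with $r=1$ and constant intensity $\lambda$. Let $\mathbb B$ be the unit
ball, $v$ its volume, and $p=e^{-t}$. Mecke's formula shows that the covariance
per unit volume at time lag $t$ is
\[
e^{-2\lambda v}\Big(\lambda pe^{\lambda pv}+\lambda^2\int
\Big[\big(1-p\ind_{\mathbb B}(y)\big)^2e^{\lambda p\vol(\mathbb B\cap(\mathbb B+y))}-1\Big]
\der y\Big).
\]
The factor $(1-p\ind_{\mathbb B}(y))^2$ is the probability that the two particles
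do not spoil each other's isolation. The coefficient of $p$ is
$\lambda e^{-2\lambda v}(1-\lambda v)^2=\lambda\,m'(\lambda)^2$, which vanishes at
$\lambda v=1$. Without that factor it would be
$\lambda e^{-2\lambda v}(1+\lambda^2v^2)$, which is always positive.
\end{remark}

\end{document}
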